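\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\begin{document}

\title[A short proof of the exterior square functional equation]{A short proof of the local functional equation of the Jacquet-Shalika exterior square integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacquet-Shalika integrals define the exterior square $L$-function of an irreducible admissible representation of $GL_n(F)$, for $F$ a nonarchimedean local field. Their functional equation was proved by Matringe for even $n$ and generic representations, and by Cogdell and Matringe in general, by embedding Shalika functionals into linear periods. In this paper we give a direct proof. One Fourier transform takes a Shalika functional on the mirabolic subgroup of $GL_n$ to one on the mirabolic subgroup of $GL_{n-1}$, and induction reduces the required multiplicity one statement to the uniqueness of Whittaker functionals. No linear periods and no estimates for Shalika functions are needed. The proof covers both parities of $n$ and all irreducible admissible representations, generic or not.
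\end{abstract}
\maketitle

\section{Introduction}

In 1990 Jacquet and Shalika \cite{JS} introduced a family of zeta integrals representing the exterior square $L$-function of $GL_n$. A local study of these integrals by Bernstein-Zelevinsky derivatives was announced by Cogdell and Piatetski-Shapiro \cite{CP}. Kewat and Raghunathan \cite{KR} approached the local functional equation globally, for local components of cuspidal representations. Matringe \cite{M2} proved it locally for generic representations of $GL_{2m}$. Cogdell and Matringe \cite{CM} then found its correct form for $GL_{2m+1}$ and proved it for all irreducible admissible representations, in both parities.

The subject has been taken up again recently, in characteristic zero. Jiang, Liu, Sun and Tian \cite{JLST} obtain the functional equation from open orbit integrals when the cuspidal support consists of characters, and Raghunathan \cite{Ra} obtains it for generic representations by globalization. Both papers also identify the $\epsilon$-factor, a question we do not consider.

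In this paper we give a short proof of the theorem of Cogdell and Matringe \cite[Theorem 3.1]{CM} and of its even counterpart. The difficulty lies in a multiplicity one statement for the intersection $Q_n$ of the Shalika subgroup $S_n$ with the mirabolic subgroup. In \cite{CM,M2} it is transferred to linear periods by an integral over $GL_m$, and much of the work goes into the convergence of that integral. We stay with the Shalika subgroups. Up to a permutation of the basis, deleting the last row and column maps $Q_n$ onto $S_{n-1}$, whatever the parity of $n$. This lets us pass from $Q_n$ to $Q_{n-1}$ by Fourier inversion and argue by induction on $n$.

The tools are not new. The inductive step is a local version of the global unfolding in \cite{JS}, carried out with the techniques of \cite{BZ1}, and the deduction of a functional equation from uniqueness for almost all $s$ follows \cite{JPSS} and \cite{CM}. Related local constructions are discussed in the last subsection, where we also compare the proofs.

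\section{Preliminaries}

Throughout, $F$ is a nonarchimedean local field with uniformizer $\varpi$ and normalized absolute value $|\varpi|=q^{-1}$, and $\theta$ is a nontrivial character of $F$. Our arguments do not depend on the characteristic of $F$. \emph{Almost all $s$} means all $s\in\C$ with $q^{-s}$ outside a finite set.

We write $G_n=GL_n(F)$ and $|g|=|\det g|$, and $\cM_m$ for the $m\times m$ matrices. Elements of $F^k$ are rows, $\eta_k=(0,\dots,0,1)$, and $\langle \xi,r\rangle=\xi\,\tp{r}$. We use the self-dual measure on $F^k$ and put $\widehat f(r)=\int f(\xi)\theta(-\langle\xi,r\rangle)\,d\xi$ for $f\in\Cc(F^k)$. Thus
\begin{equation}\label{FT}
\widehat{f(\,\cdot\, g)}(r)=|g|^{-1}\widehat f(r\,\tp{g}^{-1}),\qquad g\in G_k.
\end{equation}

Let $N_n$ be the upper triangular unipotent group, with its character $\theta(u)=\theta(\sum u_{i,i+1})$. The mirabolic subgroup $P_n$ is the stabilizer of $\eta_n$. Each $p\in P_n$ is uniquely $u(r)\bar p$, where $\bar p\in G_{n-1}$ is placed in the upper left corner and
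\[
u(r)=\bpm I_{n-1}&\tp{r}\\ &1\epm,\qquad r\in F^{n-1}.
\]
The $u(r)$ form a normal subgroup $U_n$, and $pu(r)p^{-1}=u(r\,\tp{\bar p})$.

For a smooth representation $V$ of $P_n$, the Bernstein-Zelevinsky functors are the normalized coinvariants
\[
\Psi^-V=|\cdot|^{-1/2}V_{U_n},\qquad \Phi^-V=|\cdot|^{-1/2}V_{U_n,\theta}.
\]
They are representations of $G_{n-1}$ and $P_{n-1}$ respectively. The derivatives of $V$ are the representations $V^{(k)}=\Psi^-(\Phi^-)^{k-1}V$ of $G_{n-k}$, for $1\le k\le n$. The last one is $V^{(n)}=V_{N_n,\theta}$.

An irreducible admissible representation $\pi$ of $G_n$ is the quotient of an induced representation of Langlands type, equal to $\pi$ when $\pi$ is generic. As in \cite{CM}, $\cW(\pi,\theta)$ denotes the Whittaker model of this induced representation \cite{JS83}, with $G_n$ acting by right translation $\rho$. It has the same central character $\omega_\pi$ as $\pi$. We use two standard facts.
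\begin{itemize}
\item[(W1)] The derivatives of $\cW(\pi,\theta)$ have finite length \cite{BZ1,BZ2}, and the $n$-th derivative has dimension one \cite{GK,Ro}.
\item[(W2)] Let $w_n$ be the antidiagonal permutation matrix and $\widetilde W(g)=W(w_n\tp{g}^{-1})$. Then $W\mapsto\widetilde W$ is a bijection from $\cW(\pi,\theta)$ onto $\cW(\pi^\vee,\theta^{-1})$. This holds because $g\mapsto\tp{g}^{-1}$ preserves the class of representations of Langlands type and takes $\pi$ to $\pi^\vee$ \cite{GK}.
\end{itemize}

We also need Frobenius reciprocity for compact induction \cite{BZ1}, in the following concrete form.

\begin{LM}\label{frob}
Let a closed subgroup $H$ of $G_n$ act continuously and transitively, on the right, on an open subset $\Omega$ of $F^m$, with $d(\xi h)=|h|^{1/2}d\xi$. Let $V$ be a smooth representation and $\chi$ a smooth character of $H$. Let $B$ be a bilinear form on $V\times\Cc(\Omega)$ such that
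\[
B(hv,\phi(\,\cdot\,h))=\chi(h)B(v,\phi),\qquad h\in H.
\]
Then for each $v$ there is a unique locally constant function $\beta_v$ on $\Omega$ such that $B(v,\phi)=\int_\Omega\beta_v\phi\,d\xi$ for all $\phi$. It is linear in $v$, and
\begin{equation}\label{beta}
\beta_{hv}(\xi)=\chi(h)|h|^{1/2}\beta_v(\xi h).
\end{equation}
In particular, if $v\mapsto\beta_v(\xi)$ is zero for one $\xi\in\Omega$, then $B=0$.
\end{LM}

\begin{proof}
Let $K$ be a compact open subgroup of $\ker\chi$ fixing $v$. Its orbits in $\Omega$ are compact and open. Averaging $\phi$ over $K$ is a finite sum, and it changes neither $B(v,\phi)$ nor the integral of $\phi$ over any orbit. The average is a linear combination of characteristic functions of orbits, so $\beta_v(\xi)=B(v,\mathbf 1_{\xi K})/\operatorname{vol}(\xi K)$ has the required property. Uniqueness is clear. It gives linearity and, after the change of variables $\xi\mapsto\xi h$, formula (\ref{beta}). The last assertion follows from (\ref{beta}) and transitivity.
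\end{proof}

\section{The functional equation of the Jacquet-Shalika integrals}

\subsection{The Shalika subgroups in consecutive ranks}\label{groups}

The Shalika subgroups are
\[
S_{2m}=\left\{\bpm g&z\\ &g\epm\right\},\qquad
S_{2m+1}=\left\{\bpm g&z&y\\ &g& \\ &x&1\epm\right\},
\]
with $g\in G_m$, $z\in\cM_m$, $x$ a row and $y$ a column. Put $Q_n=S_n\cap P_n$; the groups $S_1=Q_1$ are trivial. For $s\in\C$ the formula
\[
\chi_s(h)=\theta(\Tr(zg^{-1}))\,|g|^{s}
\]
defines a character of $S_{2m}$ and of $Q_{2m+1}$, hence of every $Q_n$. Note that $|g|=|h|^{1/2}$.

It is convenient to use a conjugate $H_n$ of $Q_n$. If $n$ is odd, let $H_n=Q_n$. If $n=2m+2$, write the elements of $Q_n$ in blocks of sizes $(m,1,m,1)$, and exchange the two middle blocks of rows and of columns:
\begin{equation}\label{swap}
\bpm g&y&z&y'\\ &1&x&\alpha\\ &&g&y\\ &&&1\epm\longmapsto
h=\bpm g&z&y&y'\\ &g&&y\\ &x&1&\alpha\\ &&&1\epm .
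\end{equation}
This is conjugation by a permutation matrix in $P_n$. Let $H_n$ be the resulting group. Transported to $H_n$, the character $\chi_s$ becomes
\begin{equation}\label{chi}
\chi_s(h)=\theta\big(\Tr(zg^{-1})-xg^{-1}y+\alpha\big)\,|g|^s .
\end{equation}

\begin{LM}\label{structure}
Let $n\ge2$ and $\eta=\eta_{n-1}$. Let $R$ be the vector space of all $r\in F^{n-1}$ with $u(r)\in H_n$, and let $X$ be the affine space $\eta+R^\perp$.
\begin{itemize}
\item[(i)] The map $h\mapsto\bar h$ sends $H_n$ onto $S_{n-1}$.
\item[(ii)] The action $\xi\mapsto\xi\bar h$ of $H_n$ preserves $X$, multiplies its Haar measure by $|h|^{1/2}$, and is transitive on $X\smallsetminus\{0\}$.
\item[(iii)] If $h=u(r)\bar h\in H_n$ and $\bar h\in Q_{n-1}$, then $\chi_s(h)=\theta(\langle\eta,r\rangle)\chi_s(\bar h)$.
\end{itemize}
\end{LM}

\begin{proof}
Assertion (i) is read off from the matrices.

If $n=2m+1$, then $R=\{(*,0)\}$ and $X=\{(0,\zeta)\mid\zeta\in F^m\}$, and the action is $\zeta\mapsto\zeta g$. In (iii) we have $\langle\eta,r\rangle=0$ and $\chi_s(h)=\chi_s(\bar h)$.

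If $n=2m+2$, then (\ref{swap}) gives $R=\{(*,0,*)\}$ and $X=\{(0,\zeta,1)\mid\zeta\in F^m\}$, and the action is $\zeta\mapsto\zeta g+x$. In (iii) we have $x=0$ and $\langle\eta,r\rangle=\alpha$, so the assertion follows from (\ref{chi}).
\end{proof}

\subsection{The integral representation and its dual, when $n$ is odd}\label{integrals}

Let $n=2m+1\geq 3$, and let $\pi$ be an irreducible admissible representation of $G_n$. We name four kinds of elements of $S_n$:
\[
\begin{aligned}
d(g)&=\bpm g&&\\ &g&\\ &&1\epm, &\qquad c(z)&=\bpm I_m&z&\\ &I_m&\\ &&1\epm,\\[4pt]
a(y)&=\bpm I_m&&y\\ &I_m&\\ &&1\epm, & b(x)&=\bpm I_m&&\\ &I_m&\\ &x&1\epm .
\end{aligned}
\]
The first three kinds generate $Q_n$, and
\begin{equation}\label{comm}
b(x)d(g)=d(g)b(xg),\quad b(x)c(z)=c(z)b(x),\quad b(x)a(y)=c(-yx)a(y)b(x).
\end{equation}

Let $\sigma$ be the permutation matrix acting on the standard columns by $e_i\mapsto e_{2i-1}$ and $e_{m+i}\mapsto e_{2i}$ for $1\le i\le m$, and fixing $e_{2m+1}$. Let $\mathcal N_m\subset\cM_m$ be the space of upper triangular matrices. For $W\in\cW(\pi,\theta)$ and $\phi\in\Cc(F^m)$, the Jacquet-Shalika integrals are
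\[
J_\theta(s,W)=\int_{N_m\backslash G_m}\int_{\mathcal N_m\backslash\cM_m}W(\sigma c(z)d(g))\,\theta(-\Tr z)\,|g|^{s-1}\,dz\,dg
\]
and
\[
J_\theta(s,W,\phi)=J_\theta(s,\rho(\phi)W),\qquad\text{where}\quad\rho(\phi)W=\int_{F^m}\phi(x)\rho(b(x))W\,dx .
\]
The $L$-function is defined by the following result of \cite{JS} and \cite{MY}; see also \cite[Section 2]{Jo}, which is written for representations of Whittaker type.
\begin{itemize}
\item[(L)] The integrals $J_\theta(s,W)$ converge absolutely in a right half plane depending only on $\pi$, and they are rational in $q^{-s}$. They span a fractional ideal $L(s,\pi,\wedge^2)\C[q^{\pm s}]$, where $L(s,\pi,\wedge^2)^{-1}$ is a polynomial in $q^{-s}$ with constant term $1$.
\end{itemize}
This result does not rely on the functional equation. It is needed to state the theorem, and it is also the starting point of \cite[Section 3.2]{CM}. The integrals $J_\theta(s,W,\phi)$ span the same ideal, because $\rho(\phi)W=W$ when $\phi$ has integral $1$ and is supported close enough to $0$.

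\begin{LM}\label{Jinv}
For $h\in Q_n$ we have $J_\theta(s,\rho(h)W)=\chi_{1-s}(h)J_\theta(s,W)$.
\end{LM}

\begin{proof}
We may work in the domain of convergence. For $h=d(g_0)$, translate $g$. For $h=c(z_0)$, use $d(g)c(z_0)=c(gz_0g^{-1})d(g)$ and translate $z$. For $h=a(y)$, we have $\sigma c(z)d(g)a(y)=u\,\sigma c(z)d(g)$ with $u=\sigma a(gy)\sigma^{-1}\in U_n$. The off-diagonal entries of $u$ vanish in the even rows, so $\theta(u)=1$.
\end{proof}

To describe the other side of the functional equation, put
\[
\tau=\bpm &I_m&\\ I_m&&\\ &&1\epm,\qquad W^*=\rho(\tau)\widetilde W,\qquad h^*=\tau\,\tp{h}^{-1}\tau .
\]
Then $(\rho(h)W)^*=\rho(h^*)W^*$, and
\begin{equation}\label{star}
d(g)^*=d(\tp{g}^{-1}),\quad c(z)^*=c(-\tp{z}),\quad a(y)^*=b(-\tp{y}),\quad b(x)^*=a(-\tp{x}).
\end{equation}

\begin{LM}\label{dual}
The function $D_W(x)=J_{\theta^{-1}}(1-s,\rho(b(x))W^*)$, from $F^m$ to $\C(q^{-s})$, is locally constant with compact support. Its integral $\widetilde J(s,W)=\int_{F^m} D_W(x)\,dx$ lies in $L(1-s,\pi^\vee,\wedge^2)\C[q^{\pm s}]$ and satisfies
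\begin{align}
\widetilde J(s,\rho(h)W)&=\chi_{1-s}(h)\widetilde J(s,W),\qquad h\in Q_n,\label{dual1}\\
\widetilde J(s,\rho(\phi)W)&=J_{\theta^{-1}}(1-s,W^*,\widehat\phi).\label{dual2}
\end{align}
\end{LM}

\begin{proof}
Combine (\ref{star}) and (\ref{comm}) with Lemma \ref{Jinv}, applied to $\pi^\vee$, $\theta^{-1}$ and $1-s$. This gives
\[
\begin{aligned}
D_{\rho(d(g))W}(x)&=|g|^{-s}D_W(x\,\tp{g}^{-1}), &\quad D_{\rho(c(z))W}(x)&=\theta(\Tr z)D_W(x),\\
D_{\rho(a(y))W}(x)&=D_W(x-\tp{y}), & D_{\rho(b(x_0))W}(x)&=\theta(-\langle x_0,x\rangle)D_W(x).
\end{aligned}
\]
Since $W^*$ is smooth, $D_W$ is locally constant. Since $W$ is fixed by $b(x_0)$ for all $x_0$ in some lattice, the fourth relation shows that $D_W$ is supported in the dual lattice. So $\widetilde J(s,W)$ is a finite sum, and it lies in the stated ideal by (W2) and (L). Integrating the first three relations gives (\ref{dual1}). The fourth gives $D_{\rho(\phi)W}=\widehat\phi\,D_W$, and integrating this gives (\ref{dual2}).
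\end{proof}

It therefore suffices to show that $\Hom_{Q_n}(\cW(\pi,\theta),\chi_s)$ has dimension at most one for almost all $s$.

\subsection{Multiplicity one and the local functional equation}

The next proposition is the main step. In it and in its corollary, $n$ may have either parity.

\begin{prop}\label{descent}
Let $n\ge2$, let $V$ be any smooth representation of $P_n$, and let $s\in\C$. There is a linear map
\[
\Hom_{Q_n}(V,\chi_s)\longrightarrow\Hom_{Q_{n-1}}(\Phi^-V,\chi_s),\qquad\lambda\longmapsto\lambda^-,
\]
such that $\lambda$ is $U_n$-invariant whenever $\lambda^-=0$.
\end{prop}

\begin{proof}
As $H_n$ is conjugate to $Q_n$ in $P_n$ and $U_n$ is normal, we may start from $\lambda\in\Hom_{H_n}(V,\chi_s)$. We use the notation of Lemma \ref{structure}, and write $\theta_r(\xi)=\theta(\langle\xi,r\rangle)$. For $f\in\Cc(F^{n-1})$ and $v\in V$, put
\[
f\star v=\int_{F^{n-1}}\widehat f(r)\,u(r)v\,dr .
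\]
Changes of variables, together with (\ref{FT}), give
\begin{align}
u(r)(f\star v)&=f\star(u(r)v)=(\theta_rf)\star v, && r\in F^{n-1},\label{mod1}\\
p(f\star v)&=f(\,\cdot\,\bar p)\star(pv), && p\in P_n.\label{mod2}
\end{align}

We first check that $\lambda(f\star v)=0$ if $f$ vanishes on $X$. For $r\in R$, formula (\ref{mod1}) and Lemma \ref{structure}(iii) give
\[
\lambda((\theta_rf)\star v)=\theta_r(\eta)\,\lambda(f\star v).
\]
Every point outside $X=\eta+R^\perp$ has a neighborhood on which some $\theta_r$, with $r\in R$, is a constant different from $\theta_r(\eta)$. If $f$ is supported in such a neighborhood, the last identity forces $\lambda(f\star v)=0$. Any $f$ vanishing on $X$ is a finite sum of functions of this kind, which proves the claim.

We can therefore define a bilinear form on $V\times\Cc(X)$ by $B(v,f|_X)=\lambda(f\star v)$. By (\ref{mod2}) and Lemma \ref{structure}(ii), Lemma \ref{frob} applies to its restriction to $\Omega=X\smallsetminus\{0\}$, with $H=H_n$ and $\chi=\chi_s$. Let $\beta_v$ be the resulting functions, and set
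\[
\lambda^-(v)=\beta_v(\eta).
\]
By (\ref{mod1}) we have $\beta_{u(r)v}=\theta_r\beta_v$ for all $r\in F^{n-1}$. Hence $\lambda^-(u(r)v)=\theta_r(\eta)\lambda^-(v)$, that is, $\lambda^-$ factors through $V_{U_n,\theta}$. Now let $k\in Q_{n-1}$. By Lemma \ref{structure}(i) there is an $r$ with $h=u(r)k\in H_n$. As $\eta k=\eta$, formula (\ref{beta}) and Lemma \ref{structure}(iii) give
\[
\theta_r(\eta)\lambda^-(kv)=\lambda^-(hv)=\chi_s(h)|h|^{1/2}\lambda^-(v)=\theta_r(\eta)\chi_s(k)|k|^{1/2}\lambda^-(v).
\]
The factor $|k|^{1/2}$ is absorbed by the normalization of $\Phi^-$, so $\lambda^-\in\Hom_{Q_{n-1}}(\Phi^-V,\chi_s)$.

Finally, suppose that $\lambda^-=0$. By Lemma \ref{frob}, $B$ vanishes on $V\times\Cc(\Omega)$, so $\lambda(f\star v)=0$ whenever $f(0)=0$. Given $v$, let $f_0$ be the characteristic function of a large lattice. Then $\widehat{f_0}$ has integral $1$ and small support, so $f_0\star v=v$. By (\ref{mod1}),
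\[
u(r)v-v=((\theta_r-1)f_0)\star v .
\]
The function $(\theta_r-1)f_0$ vanishes at $0$. Hence $\lambda(u(r)v)=\lambda(v)$ for all $r$.
\end{proof}

\begin{cor}\label{mult}
Let $V$ be a smooth representation of $P_n$ whose derivatives have finite length. Then $\dim\Hom_{Q_n}(V,\chi_s)\le\dim V^{(n)}$ for almost all $s$.
\end{cor}

\begin{proof}
For $n=1$ both sides equal $\dim V$. For $n\geq 2$ we have $(\Phi^-V)^{(k)}=V^{(k+1)}$. By induction and Proposition \ref{descent}, it is enough to show that, for almost all $s$, a $U_n$-invariant $\lambda\in\Hom_{Q_n}(V,\chi_s)$ must be zero.

If $n$ is even this holds for every $s$, since $\chi_s$ is nontrivial on $Q_n\cap U_n$. If $n=2m+1\ge 3$, then $\lambda$ is a linear form on $V^{(1)}$ which transforms under the central element $\varpi I_{2m}$ of $G_{2m}$ by $q^{m(1-s)}$. If $\lambda\ne0$, it induces a nonzero form on a composition factor of $V^{(1)}$, whose central character must take the value $q^{m(1-s)}$ at $\varpi$. This leaves finitely many possibilities for $q^{-s}$.
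\end{proof}

We can now prove the theorem of Cogdell and Matringe.

\begin{thm}\label{odd}
Let $n=2m+1$, and let $\pi$ be an irreducible admissible representation of $G_n$. There is a unit $\epsilon(s,\pi,\wedge^2,\theta)$ of $\C[q^{\pm s}]$ such that, for all $W\in\cW(\pi,\theta)$ and $\phi\in\Cc(F^m)$,
\begin{equation}\label{FE}
\epsilon(s,\pi,\wedge^2,\theta)\,\frac{J_\theta(s,W,\phi)}{L(s,\pi,\wedge^2)}
=\frac{J_{\theta^{-1}}(1-s,\rho(\tau)\widetilde W,\widehat\phi)}{L(1-s,\pi^\vee,\wedge^2)} .
\end{equation}
\end{thm}

\begin{proof}
Away from the poles of the two $L$-functions, the forms $J_\theta(s,\cdot)$ and $\widetilde J(s,\cdot)$ belong to $\Hom_{Q_n}(\cW(\pi,\theta),\chi_{1-s})$, by Lemmas \ref{Jinv} and \ref{dual}. By Corollary \ref{mult} and (W1), they are linearly dependent for almost all $s$. Choose $W_0$ with $J_\theta(s,W_0)\neq0$ in $\C(q^{-s})$, and put $\gamma(s)=\widetilde J(s,W_0)/J_\theta(s,W_0)$. Then $\widetilde J(s,W)=\gamma(s)J_\theta(s,W)$ in $\C(q^{-s})$ for every $W$. Replacing $W$ by $\rho(\phi)W$ and using (\ref{dual2}), we get
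\begin{equation}\label{gamma}
J_{\theta^{-1}}(1-s,W^*,\widehat\phi)=\gamma(s)J_\theta(s,W,\phi).
\end{equation}
The maps $W\mapsto W^*$ and $\phi\mapsto\widehat\phi$ are bijections, so taking spans in (\ref{gamma}) gives
\[
L(1-s,\pi^\vee,\wedge^2)\,\C[q^{\pm s}]=\gamma(s)L(s,\pi,\wedge^2)\,\C[q^{\pm s}].
\]
Thus $\epsilon(s,\pi,\wedge^2,\theta)=\gamma(s)L(s,\pi,\wedge^2)/L(1-s,\pi^\vee,\wedge^2)$ is a unit, and (\ref{gamma}) becomes (\ref{FE}).
\end{proof}

\subsection{The local functional equation in the even case}

Let $n=2m$. Define $d(g)$, $c(z)$, $\sigma$ and $\tau$ by deleting the last row and column of the matrices in Section \ref{integrals}, and again put $W^*=\rho(\tau)\widetilde W$. The integrals are now
\[
J_\theta(s,W,\phi)=\int_{N_m\backslash G_m}\int_{\mathcal N_m\backslash\cM_m}W(\sigma c(z)d(g))\,\theta(-\Tr z)\,\phi(\eta_mg)\,|g|^{s}\,dz\,dg .
\]
Statement (L) holds for them, by the same references, and defines $L(s,\pi,\wedge^2)$.

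\begin{thm}
The statement of Theorem \ref{odd} also holds for $n=2m$.
\end{thm}

\begin{proof}
Consider the bilinear forms $B$ on $\cW(\pi,\theta)\times\Cc(F^m)$ such that
\begin{equation}\label{eveninv}
B(\rho(h)W,\phi(\,\cdot\,g))=\chi_{-s}(h)B(W,\phi),\qquad h=c(z)d(g)\in S_n .
\end{equation}
Away from its poles, $J_\theta(s,W,\phi)$ is such a form, by translation of $g$ and $z$. So is $J_{\theta^{-1}}(1-s,W^*,\widehat\phi)$, by (\ref{FT}) and the first two formulas of (\ref{star}).

Apply Lemma \ref{frob} to $B$, with $H=S_n$ and $\Omega=F^m\smallsetminus\{0\}$. The stabilizer of $\eta_m$ is $Q_n$, so the form $W\mapsto\beta_W(\eta_m)$ lies in $\Hom_{Q_n}(\cW(\pi,\theta),\chi_{1-s})$. If it is zero, then $B(W,\phi)=\ell(W)\phi(0)$ for a linear form $\ell$, and taking $h=\varpi I_n$ in (\ref{eveninv}) shows that $\ell=0$ unless $\omega_\pi(\varpi)=q^{ms}$. By Corollary \ref{mult} and (W1), the solutions of (\ref{eveninv}) therefore form a space of dimension at most one for almost all $s$. Evaluating at a pair $(W_0,\phi_0)$ with $J_\theta(s,W_0,\phi_0)\ne0$ gives (\ref{gamma}) with $\gamma(s)\in\C(q^{-s})$, and we conclude by taking spans as before.
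\end{proof}

\subsection{Comparison with earlier work}

The statement of Theorem \ref{odd}, including the choice of $\tau$ and of the Fourier transform, is due to Cogdell and Matringe. As they do, we reduce it to a bound on $\Hom_{Q_n}(\cW(\pi,\theta),\chi_s)$, and we exclude finitely many values of $q^{-s}$ by means of central characters of derivatives.

The proofs differ in how that bound is reached. In \cite{CM} there are three stages. First an asymptotic expansion of Shalika functions is established, by adapting \cite[Lemma 6.2]{JR} and analyzing Jacquet modules \cite[Proposition 3.3 and Lemma 3.4]{CM}. It gives the convergence of an integral which embeds Shalika functionals into linear periods \cite[Proposition 3.4]{CM}. Linear periods are then bounded along the Bernstein-Zelevinsky filtration, using the descent from $P_n$ to $P_{n-1}$ proved in \cite{M1}. In the even case \cite{M2}, the convergence comes instead from Godement-Jacquet theory.

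Proposition \ref{descent} is the analogue for Shalika functionals of the descent in \cite{M1}. It replaces the third stage and makes the first two unnecessary. Apart from the zeta integrals themselves, every integral in our proof is a finite sum. Lemma \ref{dual} also removes the need for the representation of $S_{2m+1}$ on $\Cc(F^m)$ used in \cite[Section 3.1]{CM}.

Passing from Shalika to Whittaker data by successive Fourier transforms has local precedents. It is an instance of the unfolding of Sakellaridis and Venkatesh \cite[Section 9.5]{SV}. In even rank, Okazaki \cite[Sections 3 and 4]{O} studies Shalika forms on the mirabolic subgroup and relates them to Whittaker functions by integral transforms, with a view to newforms. The action of $S_n$ on $F^m$ in both parities also appears in \cite{JLST}. What we add is the use of this mechanism, for arbitrary smooth representations of $P_n$ and alternating between the parities, to prove the functional equation. We have not seen the details of the unpublished analysis announced in \cite{CP}, and so cannot compare with it.

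Finally, the proofs in \cite{JLST} and \cite{Ra} give more information about $\epsilon$, for a smaller class of representations of $p$-adic groups. The first compares the Jacquet-Shalika integrals with open orbit integrals in analytic families. The second uses globalization theorems, the Langlands-Shahidi method and the archimedean theory. None of these is needed for (\ref{FE}).

\begin{thebibliography}{JLST}

\bibitem[BZ1]{BZ1} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no. 3, 1--68.

\bibitem[BZ2]{BZ2} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem[CM]{CM} J. W. Cogdell and N. Matringe, \emph{The functional equation of the Jacquet-Shalika integral representation of the local exterior-square $L$-function}, Math. Res. Lett. \textbf{22} (2015), 697--717; arXiv:1406.1935.

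\bibitem[CP]{CP} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Exterior square $L$-function for $GL(n)$}, lecture notes, 1994.

\bibitem[GK]{GK} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in: Lie Groups and Their Representations, Halsted, 1975, 95--118.

\bibitem[JPSS]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin-Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Uniqueness of linear periods}, Compositio Math. \textbf{102} (1996), 65--123.

\bibitem[JS1]{JS83} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. \textbf{109} (1983), 107--120.

\bibitem[JS2]{JS} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, in: Automorphic Forms, Shimura Varieties, and $L$-functions, Vol. II, Academic Press, 1990, 143--226.

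\bibitem[JLST]{JLST} D. Jiang, D. Liu, B. Sun and F. Tian, \emph{Local Jacquet-Shalika integrals and modifying factors}, arXiv:2609.05220.

\bibitem[Jo]{Jo} Y. Jo, \emph{Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$}, Math. Z. \textbf{294} (2020), 1687--1725. Section numbers refer to arXiv:1804.04613.

\bibitem[KR]{KR} P. K. Kewat and R. Raghunathan, \emph{On the local and global exterior square $L$-functions of $GL_n$}, Math. Res. Lett. \textbf{19} (2012), 785--804.

\bibitem[M1]{M1} N. Matringe, \emph{Cuspidal representations of $GL(n,F)$ distinguished by a maximal Levi subgroup, with $F$ a non-archimedean local field}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 797--800.

\bibitem[M2]{M2} N. Matringe, \emph{Linear and Shalika local periods for the mirabolic group, and some consequences}, J. Number Theory \textbf{138} (2014), 1--19.

\bibitem[MY]{MY} M. Miyauchi and T. Yamauchi, \emph{Local newforms and formal exterior square $L$-functions}, Int. J. Number Theory \textbf{9} (2013), 1995--2010.

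\bibitem[O]{O} T. Okazaki, \emph{Shalika newforms for $GL(n)$}, arXiv:2403.04119.

\bibitem[Ra]{Ra} R. Raghunathan, \emph{On the exterior square $\varepsilon$-factors of $GL_n$}, arXiv:2607.04908.

\bibitem[Ro]{Ro} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. \textbf{26} (1973), 425--430.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\end{thebibliography}

\end{document}
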